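\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheoremstyle{st}{\medskipamount}{\medskipamount}{\itshape}{}{\bfseries}{:}{.5em}{\thmnumber{#2.\ }\thmname{#1}}
\newtheoremstyle{rk}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{.5em}{\thmnumber{#2.\ }\thmname{#1}}
\theoremstyle{st}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notdef}[thm]{Notation and Definition}
\theoremstyle{rk}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\npar}{\medskip\par\noindent\refstepcounter{thm}\textbf{\thethm.}\ \ }
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

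\title{\bf Atoric permutation groups, group codes,\\ and the Weisfeiler--Leman dimension\\ of semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Weisfeiler--Leman algorithm of some fixed dimension identifies every finite group $G$ without non-trivial abelian normal subgroups. This answers a question of Grochow and Levet. The best previous bound on the dimension was $O(\log\log|G|)$.

We obtain a constant bound also for coprime extensions of an abelian group by an abelian group, where no such bound was expected.

Both results come from a structure theorem for permutation groups. Under a parity condition, fixing $93$ subsets removes all symmetry except for some symmetric groups which permute identical columns. An \emph{atoric} group has no such factors, and becomes trivial.
\end{abstract}

\section{Introduction}
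All groups are finite, unless they are said to be free. The $k$-dimensional Weisfeiler--Leman algorithm colours the $k$-tuples of elements of a group by iterated counting, in polynomial time for fixed $k$. Following J.~Brachter and P.~Schweitzer (\cite{BS}), the \emph{Weisfeiler--Leman dimension} of a group $G$ is the least $k$ for which this algorithm distinguishes $G$ from every group not isomorphic to it.

A group is \emph{semisimple}, or Fitting-free, if it has no non-trivial abelian normal subgroup. L.~Babai, P.~Codenotti and Y.~Qiao (\cite{BCQ}) showed that isomorphism of such groups can be tested in polynomial time, using permutation group algorithms. J.~Grochow and M.~Levet asked whether their Weisfeiler--Leman dimension is bounded (\cite{GL}, Question~8.2 of the arXiv version). They proved the analogous statement for a stronger test, for which no efficient algorithm is known (\cite{GL2}), and Brachter obtained the bound $O(\log\log|G|)$ (\cite{Br}). We prove (Theorem~\ref{semisimple}) that
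\begin{quote}
\emph{the Weisfeiler--Leman dimension of semisimple groups is bounded by an absolute constant.}
\end{quote}

Grochow and Levet also bounded the dimension of coprime extensions $N\rtimes H$, where $N$ is abelian and $H$ has boundedly many generators. They left open the case of an arbitrary abelian $H$, and suggested that the dimension is then unbounded (\cite{GL}, Theorem~1.1 and the remark after it). We prove that it is bounded (Theorem~\ref{coprime}). Our proofs use three consequences of the classification of finite simple groups, listed in Theorem~\ref{cfsg}. We have not tried to optimize the constants.

The method resembles S.~Bouc's decomposition of $p$-biset functors (\cite{Bo}), which has three steps. The value of a functor at a group is first split into independent pieces, attached to sections and read off by restriction and deflation. A study of subgroups of direct products then shows that two pieces interact only if their groups agree up to elementary abelian factors; groups without such factors are called atoric. Finally, the problem is reduced to one about those elementary factors alone.

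We take three similar steps for the colourings of a set acted on by a group. In place of elementary abelian factors we have symmetric groups acting on the columns of a grid. We borrow the term ``atoric'', but no theorem of \cite{Bo} is invoked. In particular the idempotents of \cite{Bo} need the group order to be invertible, whereas our coefficients must come from a set of bounded size. Proposition~\ref{storage} plays a similar role here.

Several ingredients have earlier sources. Trees of blocks were used to construct colourings with trivial stabilizer by S.~Dolfi (\cite{Do}) and by H.~Duyan, Z.~Halasi and A.~Mar\'oti (\cite{DHM}). The special treatment of large alternating groups is familiar from \cite{Ba}, and the commutator argument in Lemma~\ref{torus} goes back to Jordan and Bochert. Building a structure one coordinate at a time, and viewing a semisimple group as a code, are ideas from \cite{Lu} and \cite{BCQ}.

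Section~2 recalls the logic and the group theory that we need. In Section~3 we show that boundedly many subsets can store independent labels at all nodes of a tree of blocks. Section~4 introduces toral classes and proves the structure theorem. In Section~5 we deduce that relations and group codes are identified with boundedly many variables, provided variables may range over subsets. Sections~6 and~7 apply this to semisimple groups and to coprime extensions.

\section{Review of counting logic and permutation groups}
\npar\label{logic} Structures are finite and relational, and a group is viewed as a structure with the relation $xy=z$. Let $\mathsf C^k$ be the set of first order formulas with counting quantifiers $\exists^{\geq n}$ which use at most $k$ variables. Let $\bar a$ and $\bar a'$ be tuples of the same length, at most $k$, in two structures. We write $\bar a\equiv_k\bar a'$, and say that they have the same \emph{type}, if they satisfy the same formulas of $\mathsf C^k$. The following facts are standard (\cite{CFI}, \cite{He}, \cite{Ot}).
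\begin{itemize}
\item[(L1)] If $\bar a\equiv_k\bar a'$, then corresponding subtuples have the same type.
\item[(L2)] If $\bar a\equiv_k\bar a'$ and the length is less than $k$, there is a bijection $f$ between the two structures such that $\bar a\,x\equiv_k\bar a'f(x)$ for all $x$.
\item[(L3)] In a given structure, the set of tuples of a given type is defined by one formula of $\mathsf C^k$.
\end{itemize}
Three versions of the Weisfeiler--Leman algorithm for groups are defined in \cite{BS}, and it is shown there that their dimensions agree up to constant factors. The first version, in dimension $k$, distinguishes $G$ from $G'$ if and only if $G\not\equiv_{k+1}G'$. So to bound the dimension of a class of groups, we need one $k$ such that $G\equiv_kG'$ implies $G\cong G'$, for $G$ in the class and $G'$ arbitrary.

\npar\label{definable} We call a relation \emph{definable} if it is given by a formula whose number of variables, parameters included, is bounded by an absolute constant. The formula may depend on the structure, and may be arbitrarily long.

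Since variables can be reused, composing any number of binary relations costs at most one more variable. Thus in a group, the value of any word in the parameters is definable. So are the subgroup generated by a definable set, its normal closure, and any statement about its cardinality. The formulas can be chosen to have this meaning in all groups of a given order.

Let $\mathbf A$ be a structure with parameters. A structure $\mathbf S$ is \emph{interpreted} in $\mathbf A$ if its universe is a disjoint union of boundedly many quotients of definable subsets of $\mathbf A$ by definable equivalence relations, and its relations are definable. Every formula of $\mathsf C^k$ about $\mathbf S$ then translates into a formula about $\mathbf A$, with a number of variables bounded in terms of $k$. (To count equivalence classes, one sorts them by size.) The same translation works for every $\mathbf A'$ of the same size in which the same formulas interpret a structure.

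\begin{thm}\label{cfsg}
\begin{enumerate}
\item {\rm(\cite{CNS}, \cite{Se})} If a primitive group of degree $t>32$ does not contain $\Alt(t)$, then some subset has trivial setwise stabilizer.
\item {\rm(see \cite{Ca})} A $4$-transitive group of degree $t>24$ contains $\Alt(t)$.
\item {\rm(\cite{AG})} Every finite simple group is generated by two elements.
\end{enumerate}
\end{thm}

We set $[t]=\{1,\dots,t\}$. A permutation group of degree $t$ is a \emph{giant} if it contains $\Alt(t)$. For $t>6$, a non-trivial normal subgroup of a giant is a giant, and an isomorphism between two giants of degree $t$ is induced by a unique bijection of the underlying sets.

\section{Labels on a tree of blocks}
\begin{notdef}
Let a group $\Sigma$ act on a finite set $\Omega$. In each orbit, choose a maximal chain of $\Sigma$-invariant partitions, from the partition with one part to the partition into points.
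\begin{itemize}
\item The parts of these partitions are the \emph{nodes}. They form a forest under inclusion, whose roots are the orbits.
\item A node $u$ which is not a point has $t(u)\geq2$ \emph{children}, all of the same size $s(u)$. We call $t(u)$ its \emph{degree}.
\item Set $\beta(s)=\max(2^{24},s^3)$. A \emph{labelling} assigns an integer $\ell(v)$ with $0\leq\ell(v)<\beta(|v|)$ to each node $v$ other than a root. We require that the children of a node of degree~$2$ get the labels $0$ and $1$.
\end{itemize}
\end{notdef}

By maximality of the chain, the stabilizer $\Sigma_u$ acts primitively on the children of $u$.

Suppose that $|\Sigma|$ is invertible in a ring $R$. A function $\Omega\to R$ can be restricted to a node $u$ and summed over each child. After subtracting the mean, this gives a function on the children of $u$ with sum zero, and these components can be prescribed independently for all $u$. This is the counterpart of the splitting in Section~5 of \cite{Bo}. We need a version in which the function takes boundedly many values.

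\begin{prop}\label{storage}
For every labelling $\ell$, there is a tuple $\bar c$ of $93$ subsets of $\Omega$ from which $\ell$ can be recovered by a fixed rule. To compute $\ell(v)$, the rule uses only the numbers of points of $v$, and of its parent, in each Boolean combination of these subsets. In particular, the common stabilizer $\Sigma_{\bar c}$ of the subsets preserves $\ell$.
\end{prop}

\begin{proof}
\underline{First step:} Let $q=2^{24}+1$. We construct three functions $a_1,a_2,a_3:\Omega\to\Z/q$, and write $a_e(u)$ for the sum of $a_e$ over $u$. These sums can be chosen from the roots downwards. The only constraint is that the values at the children of $u$ add up to $a_e(u)$.

If $t(u)=2$, with children $v_0,v_1$ labelled $0,1$, we arrange that $a_1(v_1)-a_1(v_0)=1$. This is possible as $q$ is odd, and it determines which child is $v_1$.

If $t(u)\geq3$ and $s(u)<2^8$, choose three distinct children $v_1,v_2,v_3$, and arrange that $a_e(v)=\ell(v)$ for all children $v\neq v_e$. Then $\ell(v)$ is the value taken by at least two of $a_1(v),a_2(v),a_3(v)$.

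Each function $a_e$ is encoded by $25$ subsets.

\smallskip\noindent
\underline{Second step:} It remains to treat nodes with $t(u)\geq3$ and $s=s(u)\geq2^8$. Set $m=\lceil\sqrt s\,\rceil$, so that the label of a child has six digits in base $m$. We claim that there is a subset $X$ of $\Omega$ such that, for all such nodes $u$ at once, $|X\cap v|$ has any prescribed residue modulo $m$ for all children $v$ of $u$ but one chosen child. By the majority rule above, $6\cdot3=18$ such subsets store the labels. This gives $75+18=93$ subsets in all.

We choose the integers $b(u)=|X\cap u|$ from the roots downwards, starting with $b(u)=\lfloor|u|/2\rfloor$. Let $u$ be any node with $s(u)\geq2^8$. List its children $v_1,\dots,v_t$, with the exceptional one last. (If $t=2$, the residue is arbitrary.) For $j<t$, choose $b(v_j)$ in the required class modulo $m$ so that $b(v_1)+\dots+b(v_j)$ is within $m/2$ of $jb(u)/t$. Give the remainder to $v_t$. Then for every child $v$,
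$$\Big|\frac{b(v)}{|v|}-\frac{b(u)}{|u|}\Big|\leq\frac ms\leq\frac2{\sqrt s}\;.$$
Sizes at least double at each step up a branch. So the ratios $b(v)/|v|$ obtained in this way differ from $\frac12$ by at most
$$2^{-10}+\frac{2}{16}\sum_{j\geq0}2^{-j/2}<\frac12\;,$$
and $0\leq b(v)\leq|v|$ throughout. On reaching a node $u$ which is a point or has $s(u)<2^8$, take for $X\cap u$ any subset of size $b(u)$.
\end{proof}

\section{Toral classes and atoric permutation groups}
\begin{dfn}
\begin{enumerate}
\item The \emph{elementary} permutation groups are defined inductively. The trivial group on any set is elementary. If $E_1$ on $B_1$ and $E_2$ on $B_2$ are elementary, so are $E_1\times E_2$ on $B_1\sqcup B_2$, and $E_1\wr\Sym(t)$ on $B_1\times[t]$.
\item When a subset of $\Omega$ is identified with $B\times[11]$, let $\Sym(11)$ act on the second coordinate, and trivially on the rest of $\Omega$. A group $\Sigma\leq\Sym(\Omega)$ is \emph{saturated} if, for every such identification, $\Alt(11)\leq\Sigma$ implies $\Sym(11)\leq\Sigma$.
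\end{enumerate}
\end{dfn}

For the rest of this section, fix $\Sigma\leq\Sym(\Omega)$ and a forest as in Section~3.

\npar Call a node $u$ \emph{wide} if $t(u)>\beta(s(u))$ and $\Sigma_u$ induces a giant on the children of $u$. A node properly contained in a wide node $u$ has size at most $s(u)$, so its degree is less than $t(u)$.

For an integer $t$, let $\CP_t$ be the partition of $\Omega$ whose parts are the maximal members of the set of wide nodes of degree at most $t$, and the remaining points. Every wide node of degree $t$ is a part of $\CP_t$. Let $L_t\trianglelefteq\Sigma$ be the subgroup which stabilizes every part.

If $u$ is wide of degree $t$, then $L_t$ induces on its children either the trivial group or a giant. We call $u$ \emph{inert} in the first case, and \emph{active} in the second. Two active nodes of degree $t$ are \emph{linked} if $L_t$ has the same kernel on their children. There is then a unique $L_t$-equivariant bijection between their sets of children.

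\begin{notdef}
A \emph{class} is one of the following:
\begin{itemize}
\item A set $\{u\}$, where $u$ is a node which is neither a point nor wide. Its \emph{columns} are the children of $u$.
\item An equivalence class $\CU$ of linked active nodes, of degree $t$. Its $t$ \emph{columns} are the unions of corresponding children, one from each member of $\CU$. Such a class is \emph{toral} if $|\CU|^3<t$.
\end{itemize}
The union of the members of a class $\CU$ is denoted by $\Delta(\CU)$. The group $\Sigma$, with its forest, is \emph{atoric} if there is no toral class.
\end{notdef}

The group $\Sigma$ permutes the classes and their columns. An element which fixes one member of a class and all its children therefore fixes the class and all its columns. Inert nodes belong to no class, and the next lemma allows us to ignore them.

\begin{lem}\label{inert}
If $1\neq h\in\Sigma$, there is a node which is not inert, is fixed by $h$, and has a child moved by $h$.
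\end{lem}

\begin{proof}
Consider the nodes fixed by $h$ which have a moved child. Every point moved by $h$ lies in one of them, since roots are fixed. Suppose that they are all inert, and let $u$ be one of largest degree $t$. Each of them lies in a part of $\CP_t$, so $h\in L_t$. Then $h$ fixes the children of $u$, a contradiction.
\end{proof}

\begin{lem}\label{support}
Let $\CU$ be a class of active nodes of degree $t$. Then the subgroup $L_\CU$ of $L_t$ fixing $\Omega-\Delta(\CU)$ pointwise induces a giant on the columns of $\CU$.
\end{lem}

\begin{proof}
Set $L=L_t$, and let $K$ be the kernel of $L$ on the columns of $\CU$. Let $O$ be a part of $\CP_t$ which is not a member of $\CU$, and let $L_{(O)}\trianglelefteq L$ be its pointwise stabilizer. We claim that $L_{(O)}\not\leq K$.

Suppose that $L_{(O)}\leq K$. Then $O$ is not a point, so it is a wide node of degree $t'\leq t$. Let $K'$ be the kernel of $L$ on its children. The group $K'/L_{(O)}$ embeds in a power of $\Sym(s(O))$, and $s(O)<t$, so it has no composition factor $\Alt(t)$. Its image in the giant $L/K$ is normal, hence trivial. Thus $K'\leq K$, and $L/K'\leq\Sym(t')$ maps onto $L/K$. This forces $t'=t$ and $K'=K$. So $O\in\CU$, a contradiction.

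Hence the image of each $L_{(O)}$ in $L/K$ contains $\Alt(t)$. The intersection $L_\CU$ of these normal subgroups contains their iterated commutator, and $\Alt(t)$ is perfect. The lemma follows.
\end{proof}

\begin{lem}\label{torus}
Suppose that $\Sigma$ is saturated, and let $\CU$ be a toral class with columns $B_1,\dots,B_t$. Then $\Delta(\CU)$ can be identified with $B_1\times[t]$ in such a way that:
\begin{enumerate}
\item $B_j=B_1\times\{j\}$ for all $j$.
\item The group $\Sym(t)$, acting on the second coordinate and trivially outside $\Delta(\CU)$, is contained in $\Sigma$ and stabilizes each member of $\CU$.
\end{enumerate}
We call such a subgroup of $\Sigma$ a \emph{torus} of $\CU$.
\end{lem}

\begin{proof}
The columns have size $S=\sum_{u\in\CU}s(u)<t^{2/3}$. Choose a prime $p$ with $2S<p\leq4S$. Then $p$ is odd, and $2p-1\leq t$ since $t>2^{24}$.

By Lemma~\ref{support}, there are $\alpha,\gamma\in L_\CU$ which induce $p$-cycles on the columns, and such that $B_1$ is the only column moved by both. We may replace them by their $p$-parts. As $p>S$, each of them then acts trivially on every column which it fixes.

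Let $\theta=\prod_{x\in B_1}(x\;\,\alpha x)$. This involution agrees with $\alpha$ on the support of $\gamma$, so
$$\alpha\gamma\alpha^{-1}\gamma^{-1}=\theta\cdot\gamma\theta\gamma^{-1}=\prod_{x\in B_1}(x\;\,\alpha x)(\gamma x\;\,\alpha x)\;.$$
This element of $L_\CU$ has order $3$, permutes three columns cyclically, and fixes all other points.

Conjugating in $L_\CU$, we get such an element for each of the triples $(B_1,B_{2j},B_{2j+1})$, where $1\leq j\leq5$. Use these five elements to identify $B_2,\dots,B_{11}$ with $B_1$. They then generate $\Alt(11)$ acting on $B_1\times[11]$. By saturation, $\Sigma$ contains an involution which exchanges $B_1$ and $B_2$, fixes all other points, and stabilizes the members of $\CU$.

Conjugating again, we get such an involution $\tau_j$ for $B_1$ and $B_j$, for every $j\geq2$. Now identify $B_j$ with $B_1$ by means of $\tau_j$. The $\tau_j$ generate the required group.
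\end{proof}

\begin{lem}\label{nested}
Let $A$ be a torus of a toral class $\CU$.
\begin{enumerate}
\item The group $A$ fixes every node which is not contained in a column of $\CU$.
\item Let $\CV\neq\CU$ be a class such that $\Delta(\CV)$ is not contained in a column of $\CU$. Then $A$ fixes $\CV$ and each of its columns.
\item If $\Sigma$ is saturated, and $\CV\neq\CU$ is a toral class such that $\Delta(\CV)$ meets $\Delta(\CU)$, then one of these two sets lies in a column of the other class.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Such a node contains every member of $\CU$ which it meets.

\smallskip\noindent
(2) Suppose that some $v\in\CV$ lies in no column of $\CU$. As $v\notin\CU$, the same is true of its children, and Assertion~1 applies. Otherwise $\CV$ has members in two different columns $B_1$ and $B_2$. The stabilizer of $B_1$ in $A$ fixes a member of $\CV$ pointwise, so it fixes $\CV$ and its columns. The same holds for $B_2$, and these two stabilizers generate $A$.

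\smallskip\noindent
(3) By symmetry, assume that some $v\in\CV$ is properly contained in some $u\in\CU$. Then $t(v)<t(u)$. If $\Delta(\CV)$ is not in a column of $\CU$, then $A$ fixes $\CV$ by Assertion~2. So $\CV$ has a member in each column of $\CU$. Hence $|\CV|\geq t(u)>t(v)$, and $\CV$ is not toral.
\end{proof}

\begin{thm}\label{structure}
Let $\Sigma\leq\Sym(\Omega)$ be saturated. There exist an elementary group $E$ on $\Omega$ and a tuple $\bar c$ of $93$ subsets of $\Omega$ such that
$$\Sigma_{\bar c}\leq E\leq\Sigma\;.$$
\end{thm}

\begin{proof}
\underline{First step:} We construct $E$. For each toral class $\CU$, choose a torus $A_\CU$ and a column $B_\CU$. Let $B$ be $\Omega$ or a column of a toral class. Among the toral classes with $\Delta(\CU)\subseteq B$, consider those for which $\Delta(\CU)$ is maximal. These sets $\Delta(\CU)$ are disjoint, by Lemma~\ref{nested}. By induction on $|B|$, let $E(B)$ be generated by the groups $A_\CU$ and $E(B_\CU)$, for these maximal classes. Then
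$$E(B)=\prod_\CU E(B_\CU)\wr A_\CU$$
is an elementary subgroup of $\Sigma$, with support in $B$. Set $E=E(\Omega)$.

Every toral class inside $B$ is maximal, or is moved by some $A_\CU$ into $B_\CU$. By induction, it follows that:
\begin{itemize}
\item[(a)] $E$ contains a torus of every toral class.
\end{itemize}
We also claim that:
\begin{itemize}
\item[(b)] If $f\in E(B)$ fixes a non-toral class $\CV$, then $f$ fixes each column of $\CV$.
\end{itemize}
If $\Delta(\CV)$ lies in no column of a toral class inside $B$, this follows from Assertion~2 of Lemma~\ref{nested}, since $E(B)$ is generated by tori of such classes. Otherwise $\Delta(\CV)$ lies in a column of a maximal class $\CU$. After conjugating by an element of $A_\CU$, we may assume that this column is $B_\CU$. Then $f$ stabilizes $B_\CU$, and agrees there with an element of $E(B_\CU)$. So (b) follows by induction.

\smallskip\noindent
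\underline{Second step:} We label the columns of every non-toral class $\CV$, in such a way that an element of $\Sigma$ which fixes $\CV$ and preserves these labels fixes each column of $\CV$. Let $t$ be the number of columns. If $\CV=\{u\}$ with $u$ not wide and $t>\beta(s(u))$, the labels $0$ and $1$ suffice, by Assertion~1 of Theorem~\ref{cfsg}. In all other cases, use the distinct labels $0,\dots,t-1$. By (b), we can do this for one class in each $E$-orbit and transport the labels. We get an $E$-invariant system $\ell^*$ of labels.

Next we encode $\ell^*$ in a labelling $\ell$. For the children of a node which is not wide, set $\ell=\ell^*$. Now let $\CV=\{u_1,\dots,u_r\}$ be a non-toral class of active nodes, so that $t\leq r^3$. Write the label of a column with three digits $d_1,d_2,d_3$ in base $r$. Give the child of $u_i$ in that column the label in $\{0,\dots,7\}$ whose $e$-th binary digit is $1$ exactly when $i\leq d_e$. Then $d_e$ is the number of children in the column whose $e$-th digit is $1$. All other nodes get the label $0$.

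Let $\bar c$ be given by Proposition~\ref{storage}. Then $\Sigma_{\bar c}$ preserves $\ell$, hence also $\ell^*$.

\smallskip\noindent
\underline{Third step:} Let $g\in\Sigma_{\bar c}$, and choose $h\in Eg$ fixing as many nodes as possible. Then $h$ preserves $\ell^*$. Suppose that $h\neq1$, and let $u$ be a node given by Lemma~\ref{inert}. The element $h$ fixes the class $\CU$ of $u$ and moves one of its columns. By the choice of $\ell^*$, the class $\CU$ is toral.

By (a), there is an element $a\in E$, in a torus of $\CU$, such that $ah$ fixes all the columns of $\CU$. Let $v$ be a node fixed by $h$. If $v$ lies in no column of $\CU$, then $a$ fixes $v$ by Lemma~\ref{nested}. If $v$ lies in a column, then $h$ fixes that column, so $a$ acts trivially on it. Thus $ah$ fixes every node fixed by $h$. It also fixes the children of $u$, which contradicts the choice of $h$. So $h=1$ and $g\in E$.
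\end{proof}

\begin{rem}
When $\Sigma$ is atoric, saturation is not used, and the proof gives $\Sigma_{\bar c}=1$. In general saturation cannot be omitted, as $\Alt(\Omega)$ shows for large $\Omega$.
\end{rem}

\section{Application to relations and codes}
We first show that for an elementary group, counting decides whether two functions lie in the same orbit.

\begin{lem}\label{elementary}
Let $E$ be an elementary group on $I$, and let $\lambda,\lambda'$ be functions on $I$. Suppose that a relation $\sim$ on $I$ has the following properties:
\begin{enumerate}
\item There is a permutation $f$ of $I$ with $i\sim f(i)$ for all $i$.
\item If $i\sim i'$, then $\lambda(i)=\lambda'(i')$. Moreover there is a permutation $f$ of $I$ such that, for all $j$, we have $j\sim f(j)$ and the pairs $(i,j)$ and $(i',f(j))$ are in the same $E$-orbit.
\end{enumerate}
Then $\lambda'\circ e=\lambda$ for some $e\in E$.
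\end{lem}

\begin{proof}
We use induction on the construction of $E$. Related points lie in the same orbit. This settles the case $E=1$. It also shows that for a direct product, the hypotheses pass to each factor.

Let $E=E_1\wr\Sym(t)$ on $B\times[t]$. The \emph{kind} of a column $B\times\{n\}$ for $\lambda$ is the $E_1$-orbit of the function $\lambda(-,n)$, and similarly for $\lambda'$. Suppose that $i\sim i'$. Any permutation as in Condition~2 maps the column of $i$ onto the column of $i'$. So the restriction of $\sim$ to this pair of columns satisfies both conditions for $E_1$. By induction, the two columns have the same kind, for $\lambda$ and $\lambda'$ respectively. By Condition~1, each kind occurs equally often for $\lambda$ and for $\lambda'$. The result follows.
\end{proof}

\npar A \emph{monadic structure} on $I$ is a structure whose universe contains $I$ and its power set $2^I$ as disjoint parts, with predicates for these parts and for membership. In this section $\equiv$ means $\equiv_{250}$.

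Consider monadic structures on $I$ and $I'$. Let $D$ and $D'$ be objects carried by $I$ and $I'$, such as relations, so that isomorphisms $D\to D'$ are certain bijections $I\to I'$. We say that a pair of tuples $\bar p\equiv\bar p'$ \emph{controls} $(D,D')$ if the following holds: whenever $\bar Y,\bar Y'$ are tuples of $95$ subsets with $\bar p\,\bar Y\equiv\bar p'\bar Y'$, some isomorphism $D\to D'$ maps $\bar Y$ to $\bar Y'$. Shorter tuples can be padded with empty sets.

The next proposition lets us match arbitrary extra information about points. It is the reason why the number of variables does not grow in the inductions below.

\begin{prop}\label{control}Suppose that $\Aut(D)$ is saturated, and that $(\bar p,\bar p')$ controls $(D,D')$. Let $\bar q\equiv\bar q'$ be tuples of length at most $150$, containing $\bar p$ and $\bar p'$ as corresponding subtuples. Then there is an isomorphism $\sigma:D\to D'$ such that $\bar q\,i\equiv\bar q'\sigma(i)$ for all $i\in I$.
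\end{prop}

\begin{proof}
Apply Theorem~\ref{structure} to $\Sigma=\Aut(D)$, to get $E$ and $\bar c$. By (L2), choose $\bar c'$ with $\bar q\,\bar c\equiv\bar q'\bar c'$. By control, some isomorphism $D\to D'$ maps $\bar c$ to $\bar c'$. Use it to identify $(I',D',\bar c')$ with $(I,D,\bar c)$.

Write $i\sim i'$ if $\bar q\,\bar c\,i\equiv\bar q'\bar c'i'$. Let $\lambda(i)$ be the type of $\bar q\,i$, and $\lambda'(i')$ the type of $\bar q'i'$. Condition~1 of Lemma~\ref{elementary} holds by (L2).

If $i\sim i'$, then $\lambda(i)=\lambda'(i')$, and (L2) gives a permutation $f$ with $\bar q\,\bar c\,i\,j\equiv\bar q'\bar c'i'f(j)$ for all $j$. So $j\sim f(j)$, and by (L1) and (L2),
$$\bar p\,\bar c\,\{i\}\{j\}\equiv\bar p'\bar c'\{i'\}\{f(j)\}\;.$$
By control, an element of $\Sigma_{\bar c}\leq E$ maps $(i,j)$ to $(i',f(j))$. Thus Condition~2 holds as well. The element $e\in E\leq\Sigma$ given by the lemma is the required isomorphism.
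\end{proof}

\begin{thm}\label{relations}
Let $\rho\subseteq I^8$ and $\rho'\subseteq I'^8$ be relations of two monadic structures. If $Y_1Y_2\equiv Y_1'Y_2'$, for subsets $Y_1,Y_2$ of $I$ and $Y'_1,Y'_2$ of $I'$, then some bijection $I\to I'$ maps $(\rho,Y_1,Y_2)$ to $(\rho',Y_1',Y_2')$.
\end{thm}

\begin{proof}
The automorphism group of any subset of $I^8$ is saturated. Indeed, an $8$-tuple misses two of the eleven columns, so each element of $\Sym(11)$ agrees on it with an even permutation.

Let $1\leq j\leq8$, and let $\bar p=(X_1,v_1,\dots,X_{j-1},v_{j-1},X_j)$, with $X_e\subseteq I$ and $v_e\in I-X_e$. Set
$$Z(\bar p)=\bigsqcup_{e=1}^j\{v_1\}\times\dots\times\{v_{e-1}\}\times X_e\times I^{8-e}\;.$$
We prove by induction on $|Z(\bar p)|$ that any pair $\bar p\equiv\bar p'$ controls $\big(\rho\cap Z(\bar p),\rho'\cap Z(\bar p')\big)$. The theorem is the case $\bar p=(I)$.

Let $\bar p\,\bar Y\equiv\bar p'\bar Y'$. If $Z(\bar p)$ is empty, so is $Z(\bar p')$, and (L2) gives a bijection mapping $\bar Y$ to $\bar Y'$.

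Otherwise $Z(\bar p)=Z(\bar p_0)\sqcup\{\bar v\}$ for suitable $\bar p_0$ and $\bar v=(v_1,\dots,v_8)$. To see this, cut $\bar p$ after its last non-empty set $X_e$, and remove a point $v_e$ from $X_e$. For $n>e$, choose any $v_n$ and set $X_n=I-\{v_n\}$.

The tuple $\bar q=\bar p\,\bar Y\bar p_0\bar v$ has length at most $133$. Choose $\bar q'=\bar p'\bar Y'\bar p'_0\bar v'$ of the same type. Then $Z(\bar p')=Z(\bar p_0')\sqcup\{\bar v'\}$, and $\bar v\in\rho$ if and only if $\bar v'\in\rho'$. By induction and Proposition~\ref{control}, some bijection maps $\rho\cap Z(\bar p_0)$ to $\rho'\cap Z(\bar p_0')$ and preserves the types of points over $\bar q$ and $\bar q'$. It maps $\bar v$ to $\bar v'$ and $\bar Y$ to $\bar Y'$, which completes the induction.
\end{proof}

\begin{dfn}
A \emph{code} $C$ on a finite set $I$ consists of:
\begin{itemize}
\item a \emph{sort} for each $i\in I$, and a group $Q_i$ depending only on this sort;
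\item a finite sequence $C_1,\dots,C_n$ of subgroups of $\prod_{i\in I}Q_i$.
\end{itemize}
An isomorphism of codes is a sort-preserving bijection $I\to I'$ which carries each $C_j$ onto $C'_j$ by permuting coordinates.

The monadic structure $\mathbf S(C)$ has universe $I\sqcup2^I\sqcup\bigcup_jC_j$. It has a predicate for each sort and for each $C_j$. For each sort, and each element $a$ of its group, it has the binary relation ``$i$ has this sort and $w(i)=a$''.
\end{dfn}

\begin{lem}\label{saturated}
The automorphism group of a code is saturated.
\end{lem}

\begin{proof}
Suppose that $\Alt(11)$, acting on $B\times[11]\subseteq I$, preserves the code. Then $\Sym(11)$ preserves the sorts. Let $w\in C_j$, with components $w_1,\dots,w_{11}$ on the columns, and set $a=w_1^{-1}w_2$.

Multiplying $w^{-1}$ by the image of $w$ under a $3$-cycle gives a word $y=(a,b,c,1,1,\dots)$ of $C_j$, trivial outside the first three columns. A $3$-cycle on the columns $1,4,5$ takes $y$ to $y'=(1,b,c,a,1,\dots)$. So $yy'^{-1}=(a,1,1,a^{-1},1,\dots)$ is in $C_j$, and hence so is $z=(a,a^{-1},1,\dots)$. Now $wz$ is the image of $w$ under the transposition $(1\,2)$.
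\end{proof}

\begin{thm}\label{codes}
Let $C$ and $C'$ be codes with the same number of subgroups. If $\mathbf S(C)\equiv\mathbf S(C')$, then $C\cong C'$.
\end{thm}

\begin{proof}
We may assume that $I\neq\emptyset$. Let $X\subseteq I$, $v\in I-X$, $U\leq Q_v$ and $j\leq n$. The data $(j,U,X,v)$ \emph{describe} the code $D=(C_1,\dots,C_{j-1},W,1,\dots,1)$, where
$$W=\{w\in C_j\mid w(v)\in U,\ \ w(i)=1\ \hbox{for all}\ i\notin X\cup\{v\}\}\;.$$
If $Xv\equiv X'v'$, then $(j,U,X',v')$ describes a code $D'$ in the same way. We prove that $(Xv,X'v')$ controls $(D,D')$, by induction on the product of the orders of the groups in $D$. The theorem is the case $j=n$, $U=Q_v$ and $X=I-\{v\}$.

Let $Xv\bar Y\equiv X'v'\bar Y'$. If all the groups in $D$ are trivial, the same holds for $D'$, and (L2) gives the required bijection.

Otherwise, let $j_1$ be the index of the last non-trivial group $W_1$ in $D$. Then $D$ has a description $(j_1,U_1,X_1,v_1)$ such that
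$$U_1=\{w(v_1)\mid w\in W_1\}\neq1\;.$$
Indeed, if $j_1=j$ and $W_1$ is non-trivial at $v$, keep $X$ and $v$. If not, then $W_1$ consists of all the words of $C_{j_1}$ supported in some set $Z$. Choose a coordinate $v_1$ at which $W_1$ is non-trivial, and set $X_1=Z-\{v_1\}$.

Let $U_0$ be a maximal subgroup of $U_1$, and let $D_0$ be described by $(j_1,U_0,X_1,v_1)$. Choose $w\in W_1$ with $w(v_1)\notin U_0$. Then $D$ is obtained from $D_0$ by adjoining $w$ as a generator to the $j_1$-th group.

Set $\bar q=Xv\bar YX_1v_1w$, and choose $\bar q'=X'v'\bar Y'X_1'v_1'w'$ of the same type. The equality of the two descriptions of $D$, the formula for $U_1$, and the conditions on $w$ can each be expressed with two further variables. So they hold for $\bar q'$. Hence $D'$ is obtained by adjoining $w'$ to the code $D_0'$ described by $(j_1,U_0,X'_1,v'_1)$.

By induction, Lemma~\ref{saturated} and Proposition~\ref{control}, there is an isomorphism $\sigma:D_0\to D_0'$ preserving the types of points over $\bar q$ and $\bar q'$. In particular, $w'(\sigma i)=w(i)$ for all $i$, and $\sigma$ maps $\bar Y$ to $\bar Y'$. Thus $\sigma$ is an isomorphism $D\to D'$, as required.
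\end{proof}

\section{Semisimple groups}
\npar Let $G$ be semisimple. Its socle is a direct product $N=\prod_{x\in\Omega}T_x$ of non-abelian simple groups, and $C_G(N)=1$. The group $G$ acts on $\Omega$ by conjugation.

By~\ref{definable}, the group $N$ is definable. So are its factors $T_x$, which are the minimal normal subgroups of $N$, and the projections $n\mapsto n_x$. Represent a subset of $\Omega$ by the elements of $N$ with that support. In this way we interpret in $G$ a monadic structure $\mathbf G$ with universe $\Omega\sqcup2^\Omega\sqcup G$, whose relations include the multiplication of $G$ and its action on $\Omega$.

To view $G$ as a code, we shall number the points within each orbit of $\Omega$.

\begin{lem}\label{two}
Every finite group $G$ has elements $g_1,g_2$ with the following property. Let $A\cong\Alt(t)$, with $t>6$, be a simple direct factor of a chief factor of $G$. Then the normalizer of $A$ in $\langle g_1,g_2\rangle$ induces a transitive subgroup of $\Aut(A)=\Sym(t)$.
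\end{lem}

\begin{proof}
Assume that $G\neq1$, and let $M$ be a minimal normal subgroup. By induction, choose $g_1,g_2$ whose images work for $G/M$. Every chief factor of $G$ is $G$-isomorphic to $M$ or to a chief factor of $G/M$. So it suffices to treat $M$, and we are free to multiply each $g_e$ by an element of $M$. Assume that $M$ is a power of $\Alt(t)$, with $t>6$.

Choose one factor $A$ in each orbit of $\langle g_1,g_2\rangle$ on the factors of $M$. Let $n_e>0$ be least such that $g_e^{n_e}$ normalizes $A$. Replacing $g_e$ by $g_ea$, with $a\in A$, multiplies the automorphism of $A$ induced by $g_e^{n_e}$ by the inner automorphism $a$. It has no effect on the other orbits.

So we can make this automorphism any permutation of the right parity. Take a cycle of length $t$ or $t-1$, with no common fixed point for $e=1$ and $e=2$. These two cycles generate a transitive group. The property for the other factors in the orbit follows by conjugation.
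\end{proof}

\begin{prop}\label{numbering}
There are an absolute constant $k$, and a tuple $\bar p$ of bounded length in $\mathbf G$, such that $\bar p\,x\not\equiv_k\bar p\,y$ for any two distinct points $x,y$ in the same orbit of $G$ on $\Omega$.
\end{prop}

\begin{proof}
\underline{First step:} Choose a forest as in Section~3, for the action of $G$ on $\Omega$. We show that it is definable from two subsets. In each orbit, choose a branch $u_0\supset u_1\supset\dots\supset u_h=\{x_0\}$. Let $X_0$ be the set of the points $x_0$. Let $X_1$ be the union, over all orbits, of the sets $u_j-u_{j+1}$ with $j<h$ even.

For $j<h$, set $Z_j=u_j-X_1$ if $j$ is even, and $Z_j=u_j\cap X_1$ if $j$ is odd. Then $Z_j\cup\{x_0\}$ is contained in $u_{j+1}$, and contains more than half of its points. So $u_{j+1}$ is the smallest block of imprimitivity containing $Z_j\cup\{x_0\}$.

This defines $u_{j+1}$ from $u_j$ with boundedly many variables. By~\ref{definable}, each $u_j$ is definable from its orbit. So are its translates under $G$, which we call the nodes of \emph{level} $j$.

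\smallskip\noindent
\underline{Second step:} Let $P_u$ be the group induced by $G_u$ on the children of a node $u$. We label these children as follows:
\begin{itemize}
\item[(i)] If $t(u)\leq32$, use the distinct labels $0,\dots,t(u)-1$.
\item[(ii)] If $t(u)>32$ and $P_u$ is a giant, label one child $1$ and the others $0$.
\item[(iii)] Otherwise, let $\rho_u$ be the set of $8$-tuples $(\bar v,\pi\bar v)$, where $\bar v$ is a $4$-tuple of children and $\pi\in P_u$. Choose a set $Y_u$ of children with trivial stabilizer in $\Aut(\rho_u)$. Label its members $1$ and the other children $0$.
\end{itemize}

We must check that $Y_u$ exists. The group $\Aut(\rho_u)$ contains $P_u$, so it is primitive. Since $P_u$ is transitive of degree greater than $16$, an averaging argument shows that any $4$-tuple of distinct children has a $P_u$-conjugate disjoint from it. If $\Aut(\rho_u)$ were a giant, any two disjoint such tuples would therefore be $P_u$-conjugate. Then $P_u$ would be $4$-transitive, contrary to Assertion~2 of Theorem~\ref{cfsg}. So Assertion~1 of that theorem gives $Y_u$.

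Let $\bar c$ store this labelling, as in Proposition~\ref{storage}, and let $g_1,g_2$ be as in Lemma~\ref{two}. Set $\bar p=X_0X_1\bar c\,g_1g_2$. The nodes, their levels and their labels are definable from $\bar p$. Fix an absolute constant $k$ large enough for the formulas used below, and write $\bar a\approx\bar a'$ for $\bar p\,\bar a\equiv_k\bar p\,\bar a'$.

\smallskip\noindent
\underline{Third step:} Fix an orbit. We show by induction on the level that $v\approx v'$ implies $v=v'$, for nodes $v,v'$ in this orbit. This is clear at level $0$. Suppose that it holds at level $j$, and let $v\approx v'$ have level $j+1$. Their parents have the same type, so they are the same node $u$, and $uv\approx uv'$.

In Case (i), the nodes $v$ and $v'$ have the same label, so they are equal.

In Case (iii), the monadic structure on the children of $u$ with the relation $\rho_u$ is interpreted in $\mathbf G$, with parameters $\bar p\,u$. In this structure $Y_u\{v\}\equiv_{250}Y_u\{v'\}$. By Theorem~\ref{relations}, an automorphism of $\rho_u$ which fixes $Y_u$ maps $v$ to $v'$. So $v=v'$.

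In Case (ii), let $v_0$ be the child of $u$ labelled $1$. Let $\overline G$ be the group induced by $G$ on the nodes of level $j+1$ in our orbit, and let $L$ be its kernel on those of level $j$.

Suppose first that $L=1$. Choose $g\in G$ with $gv_0=v$, and then $g'$ with $uvg\approx uv'g'$, so that $g'v_0=v'$. For a node $w$ of level $j$ in our orbit, (L2) and the induction hypothesis give $uvgw\approx uv'g'w$. So the nodes $g(w)$ and $g'(w)$ have the same type, and are equal. As $L=1$, the elements $g$ and $g'$ have the same image in $\overline G$. Hence $v=v'$.

Suppose now that $L\neq1$. Then $L$ induces a giant on the children of every node of level $j$. So $M=[L,L]$ is a subdirect product of copies of $\Alt(t(u))$, and hence a direct product of such copies. For each node of level $j$, exactly one factor acts non-trivially on its children. Let $A$ be this factor for $u$. Since $G$ is transitive on level $j$, it is transitive on the factors, and $M$ is a chief factor of $G$.

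The stabilizer $M_v$ is the product of $A_v$ and the other factors. So by Lemma~\ref{two}, there is a word $h$ in $g_1,g_2$ such that
$$M_v=hM_{v_0}h^{-1}=M_{hv_0}\;.$$
The group $M$ is the image of a subgroup of $G$ definable from $\bar p\,u$. Thus the equality $M_v=M_{hv_0}$ is a definable property of $\bar p\,uv$, and it also holds for $v'$. Hence $A_v=A_{v'}$, and $v=v'$.
\end{proof}

\begin{thm}\label{semisimple}
There is an absolute constant $k$ with the following property. If $G$ is a semisimple group, and $G'$ is any finite group with $G\equiv_kG'$, then $G\cong G'$. In other words, semisimple groups have bounded Weisfeiler--Leman dimension.
\end{thm}

\begin{proof}
By Proposition~\ref{numbering} and (L3), there is a function $\nu:\Omega\to\mathbb N$ which is injective on each orbit, and whose fibres are definable from boundedly many elements of $G$. By Assertion~3 of Theorem~\ref{cfsg}, we can choose two more parameters $a,b\in N$ with $T_x=\langle a_x,b_x\rangle$ for all $x$. Let $F$ be the free group of rank two, and let $R_x$ be the kernel of the corresponding map $F\to T_x$.

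Let $I$ be the set of orbits of $G$ on $\Omega$. Define the sort of $i\in I$ to be $\{(\nu(x),R_x)\mid x\in i\}$. The minimal normal subgroup $\prod_{x\in i}T_x$ is identified with $M_i=\prod_{x\in i}F/R_x$, where the factors are indexed by the values of $\nu$. The groups $M_i$ and $Q_i=\Aut(M_i)$ depend only on the sort of $i$.

Conjugation gives homomorphisms $\lambda_i:G\to Q_i$. Since $C_G(N)=1$, together they map $G$ isomorphically onto a subgroup $C$ of $\prod_iQ_i$. We view $C$ as a code with one subgroup.

The condition $R_x=R$ amounts to finitely many equations and inequations between words in $a_x$ and $b_x$. So sorts are definable. The value $\lambda_i(g)$ is specified by giving, for each $x\in i$, the number $\nu(gx)$ and two words expressing $ga_xg^{-1}$ and $gb_xg^{-1}$ in terms of $a_{gx}$ and $b_{gx}$. So the relations $\lambda_i(g)=\alpha$ are definable too. Hence $\mathbf S(C)$ is interpreted in $G$, with a bounded tuple $\bar g$ of parameters.

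Take $k$ large, and choose $\bar g'$ in $G'$ with $\bar g\equiv_k\bar g'$. Consider the following statements about the interpreting formulas:
\begin{itemize}
\item They define equivalence relations, and relations compatible with these.
\item Sets are determined by their members, there is an empty set, and a point can be added to any set.
\item Each point has exactly one sort, and each $\lambda_i$ is a homomorphism to $Q_i$.
\item Only the identity lies in the kernel of every $\lambda_i$.
\end{itemize}
Each of these uses boundedly many variables, so they hold in $(G',\bar g')$. Therefore the same formulas interpret in $(G',\bar g')$ a structure $\mathbf S(C')$, for a code $C'$ whose group is isomorphic to $G'$. By~\ref{definable}, we have $\mathbf S(C)\equiv_{250}\mathbf S(C')$. Theorem~\ref{codes} now gives $G\cong C\cong C'\cong G'$.
\end{proof}

\section{Coprime extensions of abelian groups}
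For an abelian group $H$, set $H[n]=\{h\in H\mid h^n=1\}$. The next lemma is an instance of Lov\'asz's counting argument (\cite{Lo}).

\begin{lem}\label{lovasz}
Let $\lambda:H\to A$ and $\lambda':H'\to A$ be homomorphisms of abelian groups, with $|H|=|H'|$. Suppose that $|H[n]|=|H'[n]|$ and $\lambda(H[n])=\lambda'(H'[n])$ for every divisor $n$ of $|H|$. Then there is an isomorphism $\theta:H\to H'$ with $\lambda'\theta=\lambda$.
\end{lem}

\begin{proof}
Let $K\leq\ker\lambda$. Write $H/K$ as a direct product of cyclic groups $\langle x_j\rangle$, of orders $n_j$. The number of homomorphisms $H/K\to H$ commuting with the maps to $A$ is
$$\prod_j\big|\{h\in H[n_j]\mid\lambda(h)=\lambda(x_j)\}\big|\;.$$
By hypothesis, the number of such homomorphisms $H/K\to H'$ is the same. By M\"obius inversion over $K$, there are as many injective homomorphisms $H\to H'$ over $A$ as injective homomorphisms $H\to H$ over $A$. The latter include the identity.
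\end{proof}

\begin{thm}\label{coprime}
The groups $G=N\rtimes H$, with $N$ and $H$ abelian of coprime orders, have bounded Weisfeiler--Leman dimension.
\end{thm}

\begin{proof}
Let $I$ be the set of isomorphism types of simple $H$-submodules of $N$. For $i\in I$, let $S_i$ be the product of the simple submodules of type $i$, and let $p_i$ be its exponent. The group $H$ acts on $S_i$ by scalars from a finite field. So it acts through a cyclic group, of order $m_i$ say, which is semiregular on $S_i-\{1\}$. Choose $h_i\in H$ mapping to a generator of this cyclic group. Define $\lambda_i:G\to\Z/m_i$ by requiring that $g$ act on $S_i$ as $h_i^{\lambda_i(g)}$.

We recall the structure of a coprime action. We have $N=\prod_iN_i$, where $N_i$ is the largest submodule with socle $S_i$. The group $N_i$ is a module over the unramified extension of $\Z_{p_i}$ generated by a root of unity $\zeta_i$ of order $m_i$, and $g$ acts on it as $\zeta_i^{\lambda_i(g)}$.

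Define the sort of $i$ to consist of $p_i$, the minimal polynomial of $h_i$ on $S_i$, and the isomorphism type of the abelian group $N_i$. By the classification of modules over a discrete valuation ring, the sort determines $N_i$ as a module for $Q_i=\Z/m_i$. Let $\lambda=(\lambda_i)_{i\in I}$, and let $C$ be the code on $I$ formed by the groups $\lambda(H[n])$, for the divisors $n$ of $|H|$.

We interpret $\mathbf S(C)$ in $G$. The subgroup $N=\{x\mid x^{|N|}=1\}$ and its simple submodules are definable. Two simple submodules are isomorphic exactly when they are equal or their product contains a third one. So $I$ is interpreted, and $S_i$ and $N_i$ are definable from $i$. Subsets of $I$ are the supports of the elements of $\prod_iS_i$.

Choose $1\neq a_i\in S_i$ for each $i$, and take as parameters
$$a=\prod_ia_i\quad\hbox{and}\quad b=\prod_ih_ia_ih_i^{-1}\;.$$
The elements of $G$ acting on $S_i$ as $h_i$ are those which conjugate $a_i$ to $b_i$. Hence the sorts and the maps $\lambda_i$ are definable. So is $\lambda(H[n])=\lambda(\{g\mid g^n\in N\})$.

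Now let $G\equiv_kG'$, with $k$ a large absolute constant. Then the solutions of $x^{|N|}=1$ in $G'$ form an abelian subgroup $N'$ of order $|N|$, which contains all commutators. By the Schur--Zassenhaus theorem, $G'=N'\rtimes H'$ with $H'$ abelian. Moreover $|H'|=|H|$, and $|H'[n]|=|H[n]|$ for all $n$.

Choose $a',b'$ with $ab\equiv_ka'b'$. The properties required of $a$ and $b$ are definable, so $a'$ and $b'$ arise from the same construction in $G'$. They give maps $\lambda'_i$ and a code $C'$, with $\mathbf S(C)\equiv_{250}\mathbf S(C')$.

By Theorem~\ref{codes}, we can identify $I'$ with $I$, preserving sorts, so that $\lambda(H[n])=\lambda'(H'[n])$ for all $n$ dividing $|H|$. Then $N\cong N'$ as modules for $A=\prod_iQ_i$, and $H$ and $H'$ act on them through $\lambda$ and $\lambda'$. Lemma~\ref{lovasz} gives $G\cong G'$.
\end{proof}

\begin{exa}
\textbf{binary codes.} A subspace $C$ of $\F_2^n$ gives a coprime extension $\F_3^n\rtimes C$, in which $C$ acts by changes of sign. It also gives a semisimple group, namely the preimage of $C$ under the sign map $\Sym(5)^n\to\F_2^n$. Each of these groups determines $C$ up to a permutation of coordinates.

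For $C$ one may take the cycle space of a $3$-connected graph, which determines the graph. Such graphs have unbounded Weisfeiler--Leman dimension, as one sees by adding three universal vertices to the graphs of \cite{CFI}. The associated groups nevertheless have bounded dimension, by Theorems~\ref{semisimple} and~\ref{coprime}. The difference is that one element of the group can name an arbitrary set of coordinates.
\end{exa}

\end{document}
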